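\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\sR}{\mathcal R}
\newcommand{\sE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Ball-polyhedra with prescribed dihedral angles]{Non-uniqueness of ball-polyhedra with prescribed dihedral angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ball-polyhedron is an intersection of finitely many unit balls in $\R^3$. It is called standard if any two of its faces are disjoint or meet in one vertex or one edge. Bezdek and Nasz\'odi proved that the face lattice and the face angles of a standard ball-polyhedron determine its inner dihedral angles, and asked whether the converse holds. We answer this question for every face lattice: the converse holds if and only if all vertices have degree three. Every other lattice is realised by two non-congruent standard ball-polyhedra with equal dihedral angles and different face angles. The number of non-congruent realisations with the same dihedral angles can be exponential in the number of faces.
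\end{abstract}

\keywords{Ball-polyhedron, dihedral angle, face angle, global rigidity, polar polytope, realisation space}
\subjclass[2020]{Primary: 52C25; secondary: 52A30, 52B10}

\maketitle
\tableofcontents

\begin{center}{\sc List of notation}\end{center}

\noindent
\begin{tabular}{cl}
\multicolumn{2}{l}{Subsets of $\R^3$:}\\
$B(c)$ & -- the closed ball with centre $c$ and radius one,\\
$\conv A$ & -- the convex hull of $A$.\\
\multicolumn{2}{l}{Graphs:}\\
$G$ & -- a simple $3$-connected planar graph with vertices $V$, edges $E$ and faces $F$,\\
$i\in f$ & -- the vertex $i$ lies on the face $f$,\\
$m(G)$ & -- the excess $\sum_{f\in F}(k_f-3)$, where $k_f$ is the number of vertices of $f$.\\
\multicolumn{2}{l}{Polytopes:}\\
$\sR(G)$ & -- the realisation space of $G$, Eq.~\eqref{eq:R},\\
$Q(z)$ & -- the polytope corresponding to $z\in\sR(G)$,\\
$J_G$ & -- the Jacobian of the edge lengths, Subsection~\ref{sec:transition},\\
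$\sE(G)$ & -- the set of exceptional realisations, Subsection~\ref{sec:transition}.
\end{tabular}

\section{Introduction}

Let $P=B(c_1)\cap\dots\cap B(c_n)$ be a subset of $\R^3$ with non-empty interior, and assume that none of the balls can be omitted. Such a set is called a \emph{ball-polyhedron}. Its faces are the sets $P\cap\partial B(c_i)$. Its vertices are the points lying on at least three faces, and its edges are the non-degenerate circular arcs along which two faces meet. A ball-polyhedron with at least four faces is \emph{standard} if the intersection of any two faces is empty, one vertex or one edge. It is \emph{simple} if each vertex lies on exactly three faces. The face lattices of standard ball-polyhedra are precisely those of three-dimensional convex polytopes, see \cite{ALN,BLNP} and the survey \cite{BLN}.

Two kinds of angles are attached to $P$. The \emph{inner dihedral angle} along an edge is the angle of the wedge bounded by the tangent planes of the two adjacent faces. The \emph{face angle} of a face at one of its vertices is the angle between the tangent half-lines of the two edges of this face which end there. By Cauchy's argument, the face angles of a convex polytope of a given combinatorial type determine its dihedral angles. Bezdek and Nasz\'odi \cite{BN06} proved the same for standard ball-polyhedra. The converse is the counterpart of Stoker's problem for polytopes, and is stated as Problem~1.1 in \cite{BN13}: do the face lattice and the inner dihedral angles of a standard ball-polyhedron determine its face angles?

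Several results point towards a positive answer. Simple standard ball-polyhedra are locally rigid with respect to their dihedral angles \cite{BN13}. A standard ball-polyhedron is determined by its face lattice, dihedral angles and edge lengths \cite{B12}. More recently, Bezdek \cite{B26} proved global rigidity with respect to dihedral angles for the class of basic ball-polyhedra, and asked in his Problem~4.1 whether this extends to standard ones.

We show that both questions have a negative answer in $\R^3$, and that the failure occurs for every lattice for which it is not ruled out by spherical trigonometry. Each non-simple face lattice is realised by two non-congruent standard ball-polyhedra with equal dihedral angles and different face angles (Theorem~\ref{thm:main}). In particular, five balls suffice. Moreover, for $N\geq2$ there are $4^N$ pairwise non-congruent standard ball-polyhedra with $6N$ faces which share the face lattice and all dihedral angles (Theorem~\ref{thm:many}). The proof also yields a converse to Cauchy's theorem: the convex polytopes of a given combinatorial type are determined by their edge lengths only if this type is simplicial.

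We work with the centres of the balls. Dihedral angles prescribe the distances between neighbouring centres, and each vertex forces a group of centres to lie on a unit sphere. If the centres are close to each other, then after rescaling these spheres are almost flat. In the limit the centres become the vertices of a convex polytope, dual to $P$, with prescribed edge lengths. Our main step shows that the Jacobian of the edge lengths changes sign on the realisation space of every non-simplicial polytope. A change of sign rules out injectivity, and it survives when the planes are bent back into spheres.

Some ingredients have precedents. Planes were replaced by large spheres in \cite{ALN} in order to realise face lattices. The stability of the facial structure of an intersection of translates, as a polar object tends to a polytope, was used by Marynych and Molchanov \cite{MM} under a general position assumption. Proposition~\ref{prop:ball} is a statement of this kind which keeps the degenerate vertices. Himmelmann, Schulze and Winter \cite{HSW} proved that generic three-dimensional polytopes are infinitesimally rigid when edge lengths and planarity of facets are preserved, which says that our Jacobian is not identically zero. Like them, we argue by induction on edge contractions, but we have to follow the sign of the Jacobian.

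Section~\ref{sec:ball} builds ball-polyhedra from polytopes. The change of sign is established in Section~\ref{sec:jac}, and the main results are stated and proved in Section~\ref{sec:main}. Two facts about realisation spaces are deferred to the Appendix.

\section{Ball-polyhedra associated with a convex polytope}\label{sec:ball}

\subsection{Realisation spaces}

Throughout, $G$ is a simple $3$-connected planar graph. Any two faces of $G$ are disjoint or share one vertex or one edge. Let $\sR(G)$ be the set of all $z=(x,y)\in(\R^3)^V\times(\R^3)^F$ such that
\begin{equation}\label{eq:R}
\ip{x_i}{y_f}=1\quad\text{if } i\in f,\qquad \ip{x_i}{y_f}<1\quad\text{if } i\notin f.
\end{equation}
For $z\in\sR(G)$, the set $Q(z):=\conv\{x_i:i\in V\}$ is a three-dimensional polytope whose vertices, edges and facets are labelled by $V$, $E$ and $F$. Indeed, the sum of the $y_f$ over all faces containing a given vertex or edge of $G$ exposes the corresponding point or segment. So each $f$ gives a facet with the correct edges. These facets are closed under adjacency, hence there are no others. The origin is interior to $Q(z)$, and the $y_f$ are the vertices of the polar polytope. Conversely, every polytope with graph $G$ and with the origin in its interior arises in this way.

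By Lemma~\ref{lem:indep} in the Appendix, the $2|E|$ equations in \eqref{eq:R} have linearly independent differentials. Euler's formula then shows that $\sR(G)$ is a real analytic manifold of dimension $|E|+6$. We use three classical results.
\begin{itemize}
\item[(S)] The space $\sR(G)$ is non-empty, and any two of its points can be joined by a path after possibly replacing one of them, $z$, by $-z$. These are Steinitz's existence and isotopy theorems, see \cite{RG}.
\item[(A)] If vectors $\dot x_i$ satisfy $\ip{\dot x_i-\dot x_j}{x_i-x_j}=0$ for all edges $ij$ of a convex polytope in $\R^3$, and for all diagonals in some triangulation of its facets, then $\dot x_i=b+a\times x_i$ for some $a,b\in\R^3$. This is Alexandrov's theorem, see \cite{Al,Wh}.
\item[(C)] A $3$-connected graph with $n\geq5$ vertices has at least $n/2$ edges whose contraction, followed by merging parallel edges, gives a $3$-connected graph, see \cite{AES}.
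\end{itemize}

\subsection{Replacing planes by spheres}

We say that a standard ball-polyhedron has \emph{centre graph} $G$ if its face lattice is dual to that of $G$. Its faces are then labelled by $V$, its edges by $E$ and its vertices by $F$. It is simple if and only if $m(G)=0$. At a point $p$ of the edge $ij$, the unit vectors $c_i-p$ and $c_j-p$ are the inner normals of the two faces. Hence the inner dihedral angle $\alpha_{ij}$ satisfies
\begin{equation}\label{eq:angle}
|c_i-c_j|=2\cos(\alpha_{ij}/2).
\end{equation}

For $t\in\R$, $x\in\R^3$ and $y\in\R^3\setminus\{0\}$, put
\[
g_t(x,y):=\ip{x}{y}-1+\frac{t|y|}{2}\,\Big|x-\frac{y}{|y|^2}\Big|^2,
\qquad
p_t(y):=\frac{ty}{|y|^2}-\frac{y}{|y|}.
\]
Expanding the square gives
\begin{equation}\label{eq:sphere}
|tx-p_t(y)|^2-1=\frac{2t}{|y|}\,g_t(x,y).
\end{equation}
Thus, for $t>0$, the equation $g_t(x,y)=0$ says that $tx$ lies on the unit sphere centred at $p_t(y)$. For $t=0$ it is the equation of a plane.

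\begin{proposition}\label{prop:ball}
Let $z^*\in\sR(G)$. There are $t_0>0$ and a neighbourhood $U$ of $z^*$ in $(\R^3)^V\times(\R^3)^F$ with the following properties.
\begin{itemize}
\item[(i)] If $0<t<t_0$ and $z\in U$ satisfies $g_t(x_i,y_f)=0$ for all $i\in f$, then
\[
P_t(z):=\bigcap_{i\in V}B(tx_i)
\]
is a standard ball-polyhedron with centre graph $G$.
\item[(ii)] If two such sets $P_t(z)$ and $P_t(z')$ have equal corresponding dihedral angles and face angles, then $|x_i-x_j|=|x'_i-x'_j|$ whenever $i$ and $j$ lie on a common face of $G$.
\end{itemize}
\end{proposition}

\begin{proof}
All claims below are made for $t$ small and $z$ close to $z^*$, and limits are taken along sequences with $t\to0$ and $z\to z^*$. Write $P:=P_t(z)$, $c_i:=tx_i$, $S_i:=\partial B(c_i)$, $p_f:=p_t(y_f)$ and $n_f:=y^*_f/|y^*_f|$. The origin is interior to $P$. By \eqref{eq:R} and \eqref{eq:sphere}, the point $p_f$ lies on $S_i$ for $i\in f$ and in the interior of all other balls. Also $p_f\to-n_f$. For bounded $p$,
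\[
|p-c_i|^2-|p-c_j|^2=2t\ip{-p}{x_i-x_j}+O(t^2).
\]
For a unit vector $u$, let $I(u)$ be the set of $i\in V$ which maximise $\ip{u}{x_i^*}$. The last display has two consequences.
\begin{itemize}
\item[(a)] If points of $P\cap S_i$ converge to $-u$, then $|u|=1$ and $i\in I(u)$.
\item[(b)] If $i\in I(u)$ and points of $S_i$ converge to $-u$, then eventually they are interior to $B(c_j)$ for all $j\notin I(u)$.
\end{itemize}
Taking $I(u)=\{i\}$ in (b) shows that no ball can be omitted.

We claim that the $p_f$ are the only vertices. Let points $p\in P$ lie on three given spheres and converge to $-u$. By (a), the three indices belong to a face $f$, and $u=n_f$. If $p\neq p_f$, these two points are mirror images in the plane through the three centres. This plane tends to $n_f^\perp$, while both points tend to $-n_f$, which is impossible.

For $i\neq j$, consider the closed subset $C_{ij}:=P\cap S_i\cap S_j$ of the circle $S_i\cap S_j$. It is not the whole circle, since otherwise (a) would give $i\in I(u)\cap I(-u)$ for some $u$. Each of its boundary points relative to the circle lies on a third sphere, and so is a vertex $p_f$ with $i,j\in f$. If $ij\notin E$, at most one face contains $i$ and $j$, so $C_{ij}$ is empty or a single vertex. If $ij\in E$ lies on the faces $f$ and $f'$, then $C_{ij}$ is either $\{p_f,p_{f'}\}$ or an arc with these end-points. The first possibility is excluded by (b) with $I(u)=\{i,j\}$, because the circle tends to a great circle through $-u$. This proves (i).

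Fix a face $f$. Project the unit vectors $c_i-p_f$, $i\in f$, radially onto the tangent plane of the unit sphere at $y_f/|y_f|$, and enlarge the image by the factor $1/t$. Up to translation, the result tends to the vertex set of the facet $f$ of $Q(z^*)$. Hence these vectors, in the cyclic order of $f$, are the vertices of a convex spherical polygon. They are the inner normals of the tangent cone of $P$ at $p_f$. Therefore the sides and the angles of the polygon are the supplements of the dihedral angles and of the face angles of $P$ at $p_f$. A convex spherical polygon is determined up to isometry by its sides and angles, and (ii) follows.
\end{proof}

\section{The Jacobian of the edge lengths}\label{sec:jac}

\subsection{Transition points}\label{sec:transition}

For $z\in\sR(G)$, consider the following linear forms in $(\dot x,\dot y)\in(\R^3)^V\times(\R^3)^F$:
\begin{align}
&\ip{\dot x_i}{y_f}+\ip{x_i}{\dot y_f},\qquad i\in f, \label{eq:I}\\
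&\ip{\dot x_i-\dot x_j}{x_i-x_j}/|x_i-x_j|,\qquad ij\in E, \label{eq:L}\\
&\text{the six coordinates of }\ \textstyle\sum_i\dot x_i\ \text{ and }\ \sum_i x_i\times\dot x_i. \label{eq:G}
\end{align}
There are $3|E|+6$ forms and as many variables. Fix an order of the forms and of the variables, and let $J_G(z)$ be the determinant. This is a real analytic function on $\sR(G)$.

The forms \eqref{eq:I} and \eqref{eq:L} vanish on the six-dimensional space $T_z$ of infinitesimal isometries
\[
\dot x_i=b+a\times x_i,\qquad \dot y_f=a\times y_f-\ip{b}{y_f}y_f,\qquad a,b\in\R^3.
\]
Call six linear forms a \emph{gauge} if their restrictions to $T_z$ are independent. The forms \eqref{eq:G} are a gauge, because on $T_z$
\[
\sum_i|\dot x_i|^2=\Big\langle b,\sum_i\dot x_i\Big\rangle+\Big\langle a,\sum_i x_i\times\dot x_i\Big\rangle .
\]
In a basis whose last six vectors span $T_z$, the matrix is block triangular. So replacing \eqref{eq:G} by another gauge, continuous in $z$, multiplies $J_G$ by a continuous function without zeros. Whether $J_G$ takes both signs on a connected set can therefore be checked in any such gauge.

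\begin{definition}
A point $z\in\sR(G)$ is a \emph{transition point} if $J_G$ takes both positive and negative values in every neighbourhood of $z$. It is \emph{exceptional} if $Q(z)$ has an edge orthogonal to one of its facets, or is mapped onto itself by an isometry other than the identity. The set of exceptional points is denoted by $\sE(G)$.
\end{definition}

\begin{lemma}\label{lem:transition}
If $J_G$ takes both signs on a connected subset of $\sR(G)$, then $\sR(G)$ contains a non-exceptional transition point.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the component of $\sR(G)$ containing this subset. By Lemma~\ref{lem:exceptional} in the Appendix, $\mathcal C\setminus\sE(G)$ is connected, open and dense in $\mathcal C$. The zero set of the analytic function $J_G$ is nowhere dense in $\mathcal C$. Thus $\mathcal C\setminus\sE(G)$ is covered by the relative closures of its non-empty subsets $\{J_G>0\}$ and $\{J_G<0\}$. By connectedness, these closures intersect.
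\end{proof}

\subsection{Graphs with a single quadrilateral}

\begin{lemma}\label{lem:base}
If $m(G)=1$, then $J_G$ takes both signs on a connected subset of $\sR(G)$.
\end{lemma}

\begin{proof}
The graph has one quadrilateral face $g$, all other faces are triangles, and $|E|=3|V|-7$. Choose $z\in\sR(G)$. After a projective map close to the identity, we may assume that the facet $g$ is not a parallelogram. Let $(\lambda_i)_{i\in g}$ be a non-zero affine dependence of its vertices.

By (A), the forms $\ip{\omega_i-\omega_j}{x_i-x_j}$, $ij\in E$, in the variable $\omega\in(\R^3)^V$ are independent. Together with the coordinates of $\sum_i\omega_i$ and $\sum_i x_i\times\omega_i$, they make up $3|V|-1$ independent forms. Let $\omega^0$ span their common kernel, and put
\[
w:=\sum_{i\in g}\lambda_i\omega_i^0 .
\]
We claim that $w\notin\R y_g$. Otherwise, the components of the $\omega^0_i$, $i\in g$, parallel to the facet are the values of an affine vector field on its plane. Let $M$ be the linear part of this field. The quadratic form $\ip{Me}{e}$ vanishes on the sides of the facet, which have at least three different directions. So it vanishes identically, and in particular on the diagonals. By (A), $\omega^0$ is an infinitesimal isometry. Since it is annihilated by a gauge, $\omega^0=0$, a contradiction.

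For a symmetric positive definite matrix $A$, put $Az:=((Ax_i),(A^{-1}y_f))\in\sR(G)$. At this point substitute $\dot x_i=A^{-1}\omega_i$ and $\dot y_f=A^{-1}\eta_f$. Up to positive factors, \eqref{eq:I} and \eqref{eq:L} become
\[
\ip{\omega_i}{A^{-2}y_f}+\ip{x_i}{\eta_f}\qquad\text{and}\qquad\ip{\omega_i-\omega_j}{x_i-x_j}.
\]
Infinitesimal isometries correspond to the fields $\omega_i=b+a\times x_i$, so $\sum_i\omega_i$ and $\sum_ix_i\times\omega_i$ form a gauge for every $A$. Replace one of the four incidence forms of $g$ by their combination $\ip{\sum_{i\in g}\lambda_i\omega_i}{A^{-2}y_g}$. Now each $\eta_f$ occurs in exactly three forms, with an invertible coefficient matrix independent of $A$. Removing these blocks, we find that the determinant is a non-zero constant times
\[
\ip{w}{A^{-2}y_g}.
\]
As $A$ ranges over the connected set of positive definite matrices, $A^{-2}y_g$ ranges over the half-space $\{v:\ip{v}{y_g}>0\}$. Since $w\notin\R y_g$, the function $\ip{w}{\cdot}$ takes both signs there.
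\end{proof}

\subsection{Splitting a vertex}

\begin{lemma}\label{lem:split}
Let $G'$ be obtained from $G$ by contracting an edge, and assume that $G'$ is $3$-connected. If $\sR(G')$ contains a non-exceptional transition point, then $J_G$ takes both signs on a connected subset of $\sR(G)$.
\end{lemma}

\begin{proof}
Let the edge $ab$ be contracted to the vertex $v$, and let $\varphi_1,\varphi_2$ be the two faces of $G$ containing $ab$. The remaining faces at $a$ and at $b$ form disjoint non-empty sets $F_a$ and $F_b$. If $\varphi_k$ is a triangle, denote its third vertex by $d_k$. A triangle containing $ab$ which is not a face would separate $G$ and give a $2$-cut in $G'$, so there is no such triangle. Hence the faces of $G'$ are those of $G$, except for the triangular $\varphi_k$. Around $v$ they occur in the cyclic order $F_a,\varphi_1,F_b,\varphi_2$, with triangular $\varphi_k$ left out. Let $z^*$ be the given transition point.

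\medskip\noindent
{\sc Step 1: the direction of the new edge.}
For $z\in\sR(G')$, the points $y_f$ with $v\in f$ are the vertices of a facet of the polar polytope. We choose two points $q_1,q_2$ on the boundary of this polygon, and two vectors $r_1,r_2$.
\begin{itemize}
\item If $\varphi_k$ is not a triangle, put $q_k=r_k:=y_{\varphi_k}$.
\item If $\varphi_k$ is a triangle, the edge $vd_k$ of $G'$ lies on faces $f\in F_a$ and $f'\in F_b$. Put
\[
q_k:=(1-\theta)y_f+\theta y_{f'},\qquad r_k:=\frac{x_v-x_{d_k}}{|x_v-x_{d_k}|},
\]
with a constant $\theta\in(0,1)$.
\end{itemize}
The chord $[q_1,q_2]$ strictly separates the vertices labelled by $F_a$ from those labelled by $F_b$. So there is a unique unit vector $u$, orthogonal to $q_1$ and $q_2$, such that
\begin{equation}\label{eq:u}
\ip{u}{y_f}<0\quad\text{for } f\in F_a,\qquad \ip{u}{y_f}>0\quad\text{for } f\in F_b.
\end{equation}
Being a normalised cross product, $u=u(y)$ extends smoothly to all $y$ near $y^*$. We claim that, for a suitable $\theta$,
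\begin{equation}\label{eq:det}
\det(u,r_1,r_2)\neq0\quad\text{at } z^*.
\end{equation}
If neither $\varphi_k$ is a triangle, this holds because $u$ is orthogonal to the independent vectors $r_1,r_2$. If both are triangles, then $\ip{q_k}{r_k}=0$, $\ip{q_1}{r_2}>0$ and $\ip{q_2}{r_1}>0$. Pairing a linear relation among $u,r_1,r_2$ with $q_1$ and $q_2$ shows that it is trivial. If only $\varphi_1$ is a triangle, the projection of $r_1$ onto $r_2^\perp$ is non-zero, since $z^*$ is not exceptional. Then \eqref{eq:det} fails only if $u$ is parallel to this projection. Different values of $\theta$ give different lines $\R u$, so this excludes at most one value. The remaining case is symmetric.

\medskip\noindent
{\sc Step 2: realisations of $G$.}
For small $\eps$, put $x_a:=x_v$ and $x_b:=x_v+\eps u(y)$. In the equations \eqref{eq:R} for $G'$, replace $\ip{x_v}{y_f}=1$ by $\ip{x_b}{y_f}=1$ for all $f\in F_b$. By Lemma~\ref{lem:indep} and the implicit function theorem, there is a connected neighbourhood $W$ of $z^*$ in $\sR(G')$ such that the modified equations have solutions $z_\eps$, continuous in $(z,\eps)$ for $z\in W$ and small $\eps$, with $z_0=z$. We may assume that \eqref{eq:det} holds throughout $W$. Choose a path $z(s)$, $0\leq s\leq1$, in $W$ at whose end-points $J_{G'}$ has opposite signs.

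If $\varphi_k$ is a triangle, define $y_{\varphi_k}$ by
\begin{equation}\label{eq:triangle}
\ip{x_v}{y_{\varphi_k}}=\ip{x_{d_k}}{y_{\varphi_k}}=1,\qquad\ip{u}{y_{\varphi_k}}=0.
\end{equation}
At $\eps=0$, the vector $y_f-y_{f'}$ is orthogonal to $x_v$ and $x_{d_k}$, but not to $u$. Thus $x_v,x_{d_k},u$ are independent, and $y_{\varphi_k}$ is well defined and continuous. At $\eps=0$ it equals $q_k$, which exposes the edge $vd_k$.

All equations in \eqref{eq:R} for $G$ now hold. For $\eps>0$, the strict inequalities for $a$ and $f\in F_b$, and for $b$ and $f\in F_a$, follow from \eqref{eq:u}. All other inequalities are strict already at $\eps=0$. So for small $\eps>0$ we obtain a path $\hat z_\eps(s)$ in $\sR(G)$.

\medskip\noindent
{\sc Step 3: the determinant.}
Along this path use the gauge \eqref{eq:G} with the vertex $b$ omitted from the sums. If $\varphi_k$ is a triangle, the variable $\dot y_{\varphi_k}$ occurs only in the three incidence forms of $\varphi_k$. They contribute the factor $\det(x_a,x_b,x_{d_k})$, which does not vanish on $\sR(G)$. Remove these forms and variables, and denote the remaining determinant by $D_\eps(s)$.

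Write $\dot x_b=\dot x_a+\delta$. If $\varphi_k$ is not a triangle, subtract the form of the incidence $a\in\varphi_k$ from that of $b\in\varphi_k$. If it is a triangle, subtract the form of the edge $ad_k$ from that of $bd_k$. In both cases the difference tends to $\ip{\delta}{r_k}$ as $\eps\to0$. The form of the edge $ab$ is $\ip{\delta}{u}$. The other forms also converge, and on the subspace $\delta=0$ their limits are the forms \eqref{eq:I}--\eqref{eq:G} of $G'$. Therefore
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}D_\eps(s)=\pm\det(u,r_1,r_2)\,J_{G'}(z(s)),
\end{equation}
where the sign does not depend on $s$. The first factor has constant sign on $W$. Hence, for small $\eps>0$, the function $J_G$ has opposite signs at the end-points of $\hat z_\eps$.
\end{proof}

\begin{proposition}\label{prop:transition}
If $m(G)\geq1$, then $\sR(G)$ contains a non-exceptional transition point.
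\end{proposition}

\begin{proof}
We use induction on $|V|$, which is at least five. If $m(G)=1$, apply Lemmas~\ref{lem:base} and \ref{lem:transition}. Let $m(G)\geq2$. By (C), at least three edges can be contracted without losing $3$-connectivity. Such a contraction lowers the excess by the number of non-triangular faces containing the edge. The excess drops to zero only if $m(G)=2$ and the edge is shared by two quadrilaterals, and there is at most one such edge. So some $3$-connected contraction $G'$ has $m(G')\geq1$. The induction hypothesis and Lemmas~\ref{lem:split} and \ref{lem:transition} finish the proof.
\end{proof}

\section{Ball-polyhedra with equal dihedral angles}\label{sec:main}

\subsection{Non-uniqueness theorems}

Angles of two ball-polyhedra with the same centre graph are compared through their labels. Congruence, on the other hand, refers to arbitrary isometries of $\R^3$, which need not respect the labels.

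\begin{theorem}\label{thm:main}
Let $G$ be a simple $3$-connected planar graph.
\begin{itemize}
\item[(i)] If all faces of $G$ are triangles, then any two standard ball-polyhedra with centre graph $G$ and equal inner dihedral angles have equal face angles.
\item[(ii)] Otherwise, there are two non-congruent standard ball-polyhedra with centre graph $G$ whose inner dihedral angles are equal and whose face angles are not all equal.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:many}
For every $N\geq2$, there are $4^N$ pairwise non-congruent standard ball-polyhedra with $6N$ faces which have the same centre graph and the same inner dihedral angles.
\end{theorem}

The case $t=0$ of the proof of Theorem~\ref{thm:main}, combined with Cauchy's theorem for simplicial polytopes, gives the following result.

\begin{corollary}\label{cor:polytopes}
Convex polytopes with graph $G$ are determined up to congruence by their edge lengths if and only if all faces of $G$ are triangles.
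\end{corollary}

\begin{example}
The phenomenon is visible already for quadrilateral pyramids. Take the pyramid with base vertices $(-5,0,0)$, $(1,0,0)$, $(0,\pm5,0)$ and apex $(16,0,3)$, and the one with base vertices $(-7,0,0)$, $(5,0,0)$, $(0,\pm1,0)$ and apex $(8,0,15)$. In both, the squared lengths of the base edges are $50,50,26,26$, and those of the lateral edges are $450,234,290,290$. The diagonals of the bases have lengths $6,10$ and $12,2$, respectively.
\end{example}

\begin{remark}
Our results concern global rigidity. They do not decide whether a standard ball-polyhedron can be deformed continuously with constant dihedral angles, and they say nothing about dimensions above three.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

Near a vertex lying on exactly three faces, a ball-polyhedron coincides with the intersection of three balls. By \eqref{eq:angle}, the dihedral angles determine the triangle of their centres up to isometry. The vertex is a common point of the three spheres, and so is determined up to the reflection in the plane of this triangle. This proves (i).

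For (ii), let $z^*$ be a non-exceptional transition point, given by Proposition~\ref{prop:transition}. Put
\[
\Gamma(x):=\Big(\sum_ix_i,\ \sum_ix_i^*\times x_i\Big),\qquad
\ell(x):=\big(|x_i-x_j|\big)_{ij\in E},\qquad
H_t(z):=\big(g_t(x_i,y_f)\big)_{i\in f},
\]
and consider the map
\begin{equation}\label{eq:Phi}
\Phi_t(z):=\big(H_t(z),\ell(x),\Gamma(x)\big)
\end{equation}
between spaces of dimension $3|E|+6$. On $\sR(G)$ near $z^*$, the determinant of $D\Phi_0$ is $J_G$ computed in the gauge $\Gamma$. So it takes both signs arbitrarily close to $z^*$.

By Lemma~\ref{lem:indep}, there is a linear map $\pi$ into $\R^{|E|+6}$ such that $(H_0,\pi)$ has an invertible differential at $z^*$. For a small open ball $W$ centred at $\pi(z^*)$ and for small $t$, define
\[
\psi_t(w):=(H_t,\pi)^{-1}(0,w),\qquad \Lambda_t:=(\ell,\Gamma)\circ\psi_t:W\to\R^{|E|+6}.
\]
These maps are smooth in $(t,w)$, and
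\[
\det D\Lambda_0=\frac{\det D\Phi_0}{\det D(H_0,\pi)}\circ\psi_0 .
\]
Thus $\det D\Lambda_0$ takes both signs on $W$, and so does $\det D\Lambda_t$ for all sufficiently small $t\geq0$. A continuous injection of a connected open subset of a Euclidean space into the same space has constant local degree. At a regular point of a smooth map, this degree is the sign of the Jacobian. Therefore $\Lambda_t$ is not injective, and there are $z\neq z'$ in $\psi_t(W)$ with
\[
H_t(z)=H_t(z')=0,\qquad \ell(x)=\ell(x'),\qquad\Gamma(x)=\Gamma(x').
\]
By choosing first $W$ and then $t$ small, we make $z$ and $z'$ as close to $z^*$ as we wish.

Any three vertices of a facet of $Q(z^*)$ are linearly independent. So three of the equations $g_t(x_i,y_f)=0$ locally determine $y_f$ from $x$, and therefore $x\neq x'$. Consider the map which assigns to $x$ the vector $\Gamma(x)$ and all distances $|x_i-x_j|$ between distinct vertices of a common face. By (A), its differential at $x^*$ is injective, so the map is injective near $x^*$. Consequently,
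\begin{equation}\label{eq:diagonal}
|x_i-x_j|\neq|x'_i-x'_j|\quad\text{for some $i,j$ on a common face of $G$.}
\end{equation}

Suppose that the sets $\{x_i\}$ and $\{x_i'\}$ are congruent. Then $|x_i-x_j|=|x'_{\sigma(i)}-x'_{\sigma(j)}|$ for a permutation $\sigma$ of $V$ and all $i,j$. Since $z^*$ is not exceptional, every permutation other than the identity changes one of the distances $|x_i^*-x_j^*|$. For $z,z'$ close enough to $z^*$, this forces $\sigma$ to be the identity, contrary to \eqref{eq:diagonal}.

For $t=0$, we have found non-congruent polytopes $Q(z)$ and $Q(z')$ with equal edge lengths, as required in Corollary~\ref{cor:polytopes}. For $t>0$, Proposition~\ref{prop:ball}(i) shows that $P_t(z)$ and $P_t(z')$ are standard ball-polyhedra with centre graph $G$. Their dihedral angles agree by \eqref{eq:angle}. Their face angles do not, by \eqref{eq:diagonal} and Proposition~\ref{prop:ball}(ii). Finally, they are not congruent, since an isometry between them would map centres to centres. \qed

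\subsection{Proof of Theorem~\ref{thm:many}}

Let $G'$ be the graph of a prism over a $2N$-gon, with bottom face $g$. For a bottom vertex $v$, let $d_v$ be the top vertex adjacent to it, and let $f_v^-,f_v^+$ be the lateral faces preceding and following $v$. Split each bottom vertex $v$ into $a_v\in f_v^-$ and $b_v\in f_v^+$, both lying on $g$, thereby creating a triangle $a_vb_vd_v$. Geometrically, each lateral edge is cut off by a plane through its top vertex. The resulting graph $G$ has $6N$ vertices.

Start with a right prism and tilt its lateral facets slightly, so that the numbers $\ip{y_g}{y_f}$ alternate in sign as $f$ runs through them. This is an open condition on a point of $\sR(G')$. By Proposition~\ref{prop:transition}, the function $J_{G'}$ does not vanish identically, and clearly $|J_{G'}(-z)|=|J_{G'}(z)|$. So its zero set is nowhere dense, by (S) and analyticity. In view of Lemma~\ref{lem:exceptional}, we can choose a non-exceptional $z^*\in\sR(G')$ with alternating signs and $J_{G'}(z^*)\neq0$.

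Put $r_v:=x_v^*-x^*_{d_v}$, and let $r'_v$ be the orthogonal projection of $r_v$ onto $(y_g^*)^\perp$. For $f=f_v^\pm$ we have $\ip{r_v}{y_f^*}=0$, whence
\[
\ip{r'_v}{y_f^*}=-\frac{\ip{r_v}{y_g^*}\ip{y_g^*}{y_f^*}}{|y_g^*|^2}.
\]
Since $\ip{r_v}{y_g^*}>0$, these two numbers have opposite signs. So the line $\R r'_v$ meets the open arc
\[
\big\{u:\ |u|=1,\ \ip{u}{y_g^*}=0,\ \ip{u}{y^*_{f_v^-}}<0<\ip{u}{y^*_{f_v^+}}\big\}.
\]
Choose distinct points $u_v^1,u_v^2$ of this arc which are symmetric in that line. Then
\[
\ip{u_v^1}{r_v}=\ip{u_v^2}{r_v}=:\gamma_v,\qquad\det(u_v^k,r_v,y_g^*)\neq0\quad\text{for } k=1,2.
\]

We now solve a system whose unknowns are the variables $(x,y)$ of $G'$ and one vector $u_v\in\R^3$ for each bottom vertex. Put $x_{a_v}:=x_v$ and $x_{b_v}:=x_v+\eps u_v$, and impose the following conditions.
\begin{itemize}
\item The equations \eqref{eq:R} of $G'$ hold, with $x_{b_v}$ in place of $x_v$ on the face $f_v^+$.
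\item The edges of $G$ other than $a_vb_v$ and $b_vd_v$ have the lengths of the corresponding edges of $Q(z^*)$.
\item $\Gamma(x)=\Gamma(x^*)$, where $\Gamma$ is defined for $G'$ and $z^*$ as in \eqref{eq:Phi}.
\item For every $v$, we have $|u_v|=1$, $\ip{u_v}{y_g}=0$ and $\ip{u_v}{x_v-x_{d_v}}=\gamma_v$.
\end{itemize}
For $\eps=0$, each choice $\kappa\in\{1,2\}^{2N}$ gives the solution $z=z^*$, $u_v=u_v^{\kappa(v)}$. The Jacobian matrix there is block triangular, with determinant
\begin{equation}\label{eq:product}
\pm J_{G'}(z^*)\prod_v\det\big(u_v^{\kappa(v)},r_v,y_g^*\big)\neq0.
\end{equation}
Hence all $4^N$ solutions persist for small $\eps>0$.

Define the planes of the new triangles by \eqref{eq:triangle}. At $\eps=0$, the vector so obtained is the point of the open segment between $y^*_{f_v^-}$ and $y^*_{f_v^+}$ which is orthogonal to $u_v$. So the check in Step~2 of the proof of Lemma~\ref{lem:split} applies, and we get points $z^\kappa\in\sR(G)$. They all have the same edge lengths, because
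\[
|x_{a_v}-x_{b_v}|=\eps,\qquad|x_{b_v}-x_{d_v}|^2=|r_v|^2+2\eps\gamma_v+\eps^2.
\]
Perform the operations of Step~3 at all bottom vertices at once. The limit in \eqref{eq:limit} becomes a non-zero multiple of \eqref{eq:product}. Thus $J_G(z^\kappa)\neq0$ for small $\eps>0$.

Suppose that $Q(z^\kappa)$ and $Q(z^{\kappa'})$ are congruent along a sequence $\eps\to0$. Passing to a subsequence, we may assume that the congruences induce a fixed automorphism $\sigma$ of $G$ and converge to a symmetry of $Q(z^*)$. This symmetry is the identity. So $\sigma$ fixes every vertex of the top face, and is therefore the identity. In particular, the bottom facets of the two polytopes have equal angles at each $a_v$. However, $u_v^1$ and $u_v^2$ point to the same side of the bottom edge of $f_v^-$, and so make different angles with it. Hence $\kappa=\kappa'$.

Fix $\eps>0$ so small that the polytopes $Q(z^\kappa)$ are pairwise non-congruent and all $J_G(z^\kappa)$ are non-zero. Apply the implicit function theorem to the map \eqref{eq:Phi} formed for $G$ at $z^\kappa$. For small $t>0$ it gives points $z^\kappa_t$, tending to $z^\kappa$ as $t\to0$, which satisfy $H_t(z_t^\kappa)=0$ and have the same edge lengths as $z^\kappa$. By Proposition~\ref{prop:ball} and \eqref{eq:angle}, the sets $P_t(z^\kappa_t)$ are standard ball-polyhedra with centre graph $G$ and equal dihedral angles. For small $t$ their sets of centres are pairwise non-congruent, and hence so are the ball-polyhedra. \qed

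\section{Appendix}

\subsection{Independence of the incidence equations}

The following fact goes back to Legendre and Steinitz. We recall the short argument.

\begin{lemma}\label{lem:indep}
At every $z\in\sR(G)$, the $2|E|$ linear forms \eqref{eq:I} are independent.
\end{lemma}

\begin{proof}
A linear dependence with coefficients $\mu_{if}$ means that
\[
\sum_{f:\,i\in f}\mu_{if}y_f=0\quad\text{for each } i,\qquad\sum_{i:\,i\in f}\mu_{if}x_i=0\quad\text{for each } f.
\]
Any three vertices of a facet of $Q(z)$, or of its polar, are linearly independent. So each of these sums has either no non-zero coefficients or at least four. If $\mu\neq0$, the pairs $(i,f)$ with $\mu_{if}\neq0$ are therefore the edges of a simple bipartite planar graph with minimum degree at least four. If this graph has $n$ nodes, it has at least $2n$ edges, whereas Euler's formula allows at most $2n-4$.
\end{proof}

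\subsection{The set of exceptional realisations}

\begin{lemma}\label{lem:exceptional}
The set $\sE(G)$ is a closed semialgebraic subset of $\sR(G)$ of codimension at least two. In particular, its complement in any component of $\sR(G)$ is open, dense and connected.
\end{lemma}

\begin{proof}
Both conditions defining $\sE(G)$ are finite unions of systems of polynomial equations, so only the codimension needs an argument. We use two families of local diffeomorphisms of $\sR(G)$:
\[
(x_i,y_f)\mapsto(Ax_i,A^{-\top}y_f),\qquad
(x_i,y_f)\mapsto\Big(\frac{x_i}{1+\ip{c}{x_i}},\,y_f+c\Big),
\]
where $A$ is invertible and $c\in\R^3$ satisfies $1+\ip{c}{x_i}>0$ for all $i$. In both cases, the map sending a point and a parameter to the image point is a surjective submersion. So a semialgebraic set has the same codimension as its preimage. It is thus enough to cover $\sE(G)$ by finitely many semialgebraic sets such that, for each of them and each fixed $z$, the parameters of one family which move $z$ into the set have codimension at least two. Note also that $A\mapsto S:=A^\top A$ is a submersion onto the six-dimensional cone of positive definite matrices.

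An edge $ij$ of $AQ(z)$ is orthogonal to a facet $f$ if and only if $S(x_i-x_j)\in\R y_f$. These are two independent linear conditions on $S$.

Suppose that $AQ(z)$ has an isometric symmetry whose linear part is not $\pm I$. Then the form $S$ is preserved by the linear part $\rho\neq\pm I$ of one of the finitely many affine symmetries of $Q(z)$. Being of finite order, $\rho$ is conjugate to an orthogonal matrix. The symmetric matrices commuting with an orthogonal $3\times3$ matrix other than $\pm I$ form a space of dimension at most four. Again the codimension is at least two.

Finally, a centrally symmetric polytope has two parallel facets $f\neq f'$. In the second family, $y_f+c$ and $y_{f'}+c$ are parallel only if $-c$ lies on the line through $y_f$ and $y_{f'}$. Finitely many lines form a set of codimension two in $\R^3$.
\end{proof}

\end{document}
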